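# A NECESSARY AND SUFFICIENT CONDITION FOR THE CONSISTENCY OF NORMALIZED SPECTRAL CLUSTERING

Claude

*Autonomous unpublished manuscript*

The standard consistency theorems for normalized spectral clustering assume that the degree function stays away from zero. This assumption fails already for a Gaussian kernel and Gaussian data. We determine exactly when the algorithm is almost surely consistent, for an arbitrary probability space and an arbitrary fixed, symmetric, nonnegative, measurable similarity function with finite positive degrees. To these data we attach an explicit number $\theta\in[0,1]$. The $j$ leading eigenvalues of the normalized similarity matrix converge to those of the limit operator if and only if the $j$th limit eigenvalue is at least $\theta$. Above $\theta$ the eigenvectors converge too, while at $\theta$ the sample produces spurious eigenvalues. For the usual kernels, $\theta$ equals $0$ or $1$ according to whether the reciprocal of the degree function is integrable or not.

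**1. Introduction.** Spectral clustering partitions a sample by means of the leading eigenvectors of a normalized similarity matrix. If the sample is drawn from a probability distribution, this matrix has a natural population counterpart, an integral operator. Two questions arise:

- For which distributions and similarity functions do the leading eigenvalues and eigenvectors converge to those of the operator?
- When they do not, what does the algorithm find instead, and does the sample reveal the problem?

The basic result on the first question is Theorem 15 of von Luxburg, Belkin and Bousquet [16]. It gives almost sure convergence when the data space is a compact metric space and the similarity function is continuous and bounded away from zero. Rosasco, Belkin and De Vito [13] and Zhao, Xue and Sun [18] obtain error bounds for regular kernels that are bounded above and below. Dias [2], working with a slightly different symmetrization, admits bounded discontinuous kernels on compact spaces, provided that they are continuous in an averaged sense and the degree function is bounded below. Divol [3] proves fixed-bandwidth error bounds on metric measure spaces in terms of the smallest mass of a ball.

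Diao, Guillot, Khare and Rajaratnam [1] treat bounded kernels whose degree function is merely positive almost everywhere. They show that the normalized Laplacians converge in the cut norm, and they deduce consistency of the clustering under further assumptions. For kernel matrices without degree normalization, Koltchinskii and Giné [6] show that the spectrum converges in $\ell^2$ exactly when the operator is Hilbert–Schmidt. We will see that neither positive degrees nor the Hilbert–Schmidt property suffices for the leading eigenvalues in the normalized case. There is also a large literature on bandwidths tending to zero, for example García Trillos and Slepčev [4]. It concerns a different limit operator, which we do not consider.

To our knowledge, no necessary and sufficient condition for the consistency of the normalized algorithm was known. In this article we give one. We assume no topology, continuity or boundedness, no lower bound on the kernel or the degrees, and no compactness of the limit operator. The difficulty is that normalization gives points of small degree as much influence as any others, so that a vanishing fraction of the sample can create a leading eigenvalue. This effect is familiar for sparse random graphs; see Le, Levina and Vershynin [9]. Our main tool is an inequality for arbitrary finite weighted graphs. It shows that whenever a small set carries a large eigenvalue, a random subsample is likely to contain a single vertex that accounts for it.

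Several ingredients come from other fields. The change of measure in the proof of that inequality is size-biasing in the style of Lyons, Pemantle and Peres [10]. The comparison of a matrix norm with a row norm is in the spirit of Seginer [14], and the use of small sets to control the essential spectrum is analogous to a theorem of Persson [12]. Truncated moments like those defining $\theta$ occur in the strong laws for $U$-statistics of Zhang [17] and Latała and Zinn [8]. Our notions of convergence for vectors of growing length follow Stummel [15] and Kuwae and Shioya [7].

Section 2 recalls the algorithm, and Section 3 describes the results informally. Section 4 contains the assumptions and the definition of $\theta$. The main theorem is proved in Section 5. In Section 6 we evaluate $\theta$ for the usual similarity functions and give examples.

**2. Normalized spectral clustering.** Let $X_1,\dots,X_n$ be data points and $k$ a symmetric nonnegative similarity function. Put $k_{ij}=k(X_i,X_j)$ for $i\ne j$ and $k_{ii}=\kappa(X_i)$. The choice $\kappa(x)=k(x,x)$ is made in [16], and the choice $\kappa=0$ in Ng, Jordan and Weiss [11]. With the degrees $D_i=\sum_{j\le n}k_{ij}$ and the convention $0/0=0$, the *normalized similarity matrix* is

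$$A_n=\bigl(k_{ij}/\sqrt{D_iD_j}\bigr)_{i,j\le n}.$$

The normalized graph Laplacian is $I-A_n$, so its smallest eigenvalues correspond to the largest eigenvalues of $A_n$. The basic algorithm splits the sample according to the signs of the second eigenvector of $A_n$. Other versions use several leading eigenvectors.

For a sample from a distribution $P$, the population counterparts are

$$d(x)=\int k(x,y)\,dP(y),\qquad h(x,y)=\frac{k(x,y)}{\sqrt{d(x)d(y)}},\qquad Tf(x)=\int h(x,y)f(y)\,dP(y).$$

By the Cauchy–Schwarz inequality, $A_n$ and $T$ are self-adjoint contractions on $\mathbb R^n$ and $L^2(P)$, respectively. We will also use the largest Euclidean row norm $r_n$ of $A_n$:

$$r_n^2=\max_i\,(A_n^2)_{ii}=\max_i\sum_j\frac{k_{ij}}{D_i}\,\frac{k_{ij}}{D_j}.$$

This is the largest probability that the random walk on the similarity graph returns to its starting point in two steps.

**3. Informal statement of the results.** Everything is governed by a number $\theta\in[0,1]$, which is defined in Section 4 by integral tests on $k$, $\kappa$ and $P$.

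RESULT 1 (*The exact range of consistency*). The $j$ largest eigenvalues of $A_n$ converge almost surely to those of $T$ if and only if the $j$th largest eigenvalue of $T$ is at least $\theta$. For eigenvalues above $\theta$, the eigenspaces and the resulting clusterings converge as well. If the $j$th eigenvalue of $T$ is below $\theta$, then infinitely often the span of the $j$ leading eigenvectors contains a vector that is concentrated on a vanishing fraction of the sample.

The threshold can also be read off from the data.

RESULT 2 (*The threshold is a return probability*). Almost surely, $\limsup_n r_n=\theta$.

For the similarity functions used in practice, the condition becomes very simple.

RESULT 3 (*Integral test*). Let $0\le k\le1$ and $\kappa=1$. If $\int dP/d<\infty$, then $\theta=0$, and all nonzero eigenvalues and their eigenspaces converge. Otherwise $\theta=1$, and the second eigenvalue of $A_n$ comes arbitrarily close to $1$ infinitely often.

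For example, take a Gaussian kernel of any width and a density proportional to $\exp(-|x|^\alpha)$. The first alternative holds exactly when $\alpha>1$.

**4. Prerequisites and notation.** We work throughout in the following setting.

GENERAL ASSUMPTIONS. $(\mathcal X,\mathcal B,P)$ is a probability space, and $X_1,X_2,\dots$ are independent with law $P$. The functions $k:\mathcal X\times\mathcal X\to[0,\infty)$ and $\kappa:\mathcal X\to[0,\infty)$ are measurable, $k$ is symmetric, and $0<d(x)<\infty$ for all $x$.

The last condition is just what is needed to define $h$. It suffices that it holds almost everywhere, since a null set can be discarded. The functions $k$ and $\kappa$ are measurable with respect to a countably generated sub-$\sigma$-algebra, and $T$ vanishes on the orthogonal complement of the corresponding $L^2$ space. We may therefore assume that $\mathcal B$ is countably generated. Probabilities and expectations with respect to the sample are written $\mathbb P$ and $\mathbb E$.

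For a bounded self-adjoint operator $B$, let

$$\mu_j(B)=\max\Bigl\{0,\ \sup_{\dim V=j}\ \min_{f\in V,\ \|f\|=1}\langle Bf,f\rangle\Bigr\}.$$

For a matrix or a compact operator, this is the $j$th largest positive eigenvalue, counted with multiplicity, or $0$ if there is none. We write $A[S]$ for the principal submatrix of $A$ indexed by $S$, and $\|A\|$ for the operator norm.

DEFINITION 1 (*The threshold*). For $x,y\in\mathcal X$, $w>0$ and $t\in(0,1]$, put

$$N(x,w)=\Bigl(\int\min\{1,k(x,z)/w\}\,dP(z)\Bigr)^{-1},\qquad N(x,0)=0,$$

$$\tau(x,y)=N(x,k(x,y)),\qquad M(x,y)=\min\{\tau(x,y),\tau(y,x)\},$$

$$\psi(x,w)=N(x,w)\int\min\{1,k(x,y)/w\}\,\mathbf 1\{\tau(y,x)\ge N(x,w)\}\,dP(y),$$

$$H_t(x)=\sup\{N(x,w):\ w\in2^{\mathbb Z},\ \psi(x,w)>t^2\},\qquad\sup\emptyset=0.$$

Consider the two conditions

$$\int N(x,\kappa(x))\,dP(x)<\infty,\tag{1}$$

$$\iint M(x,y)^2\,dP(x)\,dP(y)<\infty.\tag{2}$$

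If one of them fails, let $\theta=1$. If both hold, let

$$\theta=\inf\Bigl\{t\in(0,1]:\int H_t\,dP<\infty\Bigr\}.$$

Roughly, $N(x,w)$ is the sample size at which the degree of $x$ reaches $w$. Thus an edge between $x$ and $y$ dominates the degree of $x$ up to sample size $\tau(x,y)$. Condition (1) excludes isolated points, and condition (2) excludes isolated pairs. The function $\psi$ is the share of the degree of $x$ that comes from neighbors attached almost only to $x$, so $H_t$ detects stars.

For $w>0$ we have $1\le N(x,w)<\infty$. As $w$ runs through $(0,\infty)$, the function $N(x,w)$ increases from $1/P\{k(x,\cdot)>0\}$ to $\infty$, while $N(x,w)/w$ is nonincreasing. Since $0\le\psi\le1$, we have $H_1=0$. Dominated convergence and $d(x)<\infty$ give $\psi(x,w)\to0$ as $w\to\infty$. Hence $H_t(x)$ is finite, and if it is nonzero, the supremum is attained at the largest admissible $w$.

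PROPOSITION 2 (Tail bounds). *For $x\in\mathcal X$, $w,L,u>0$ and $\varepsilon\in(0,1]$,*

$$\mathbb P\Bigl(\sum_{l\le n}k(x,X_l)\le Lw\Bigr)\le\exp\Bigl(L-\frac n{2N(x,w)}\Bigr),\tag{3}$$

$$\mathbb P\Bigl(\sum_{l\le n}k(x,X_l)\ge\varepsilon w\Bigr)\le\frac n{\varepsilon N(x,w)},\tag{4}$$

$$P\{y:\tau(x,y)\ge u\}\le1/u.\tag{5}$$

PROOF. The inequality $1-e^{-v}\ge\frac12\min\{1,v\}$ gives $\mathbb Ee^{-k(x,X_1)/w}\le e^{-1/(2N(x,w))}$, and (3) follows by Markov's inequality. For (4), apply Markov's inequality to $\sum_l\min\{1,k(x,X_l)/w\}$. Finally, if $\tau(x,y)\ge u$, then $\{z:k(x,z)\ge k(x,y)\}$ has measure at most $1/u$. The set in (5) is covered by an increasing sequence of such sets. $\square$

On $\mathbb R^n$ we use the normalized inner product and norms

$$\langle u,v\rangle=\frac1n\sum_iu_iv_i,\qquad\|u\|_2=\langle u,u\rangle^{1/2},\qquad\|u\|_1=\frac1n\sum_i|u_i|.$$

Unit vectors satisfy $\|u\|_2=1$. If unit vectors $u_n$ satisfy $\|u_n\|_1\to0$, then all but $o(1)$ of their norm is carried by the $o(n)$ coordinates with $|u_{n,i}|>1$. We call such a sequence *localized*. As in [16], we write $\rho_nf=(f(X_1),\dots,f(X_n))$.

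Fix a countable algebra generating $\mathcal B$, and let $\mathcal C$ be the set of rational linear combinations of its indicator functions. Almost surely, $\langle\rho_nf,\rho_ng\rangle\to\langle f,g\rangle$ for all $f,g\in\mathcal C$. Let $u_n\in\mathbb R^n$ be bounded in $\|\cdot\|_2$, where $n$ may run through a subsequence. We write

- $u_n\rightharpoonup f$ if $\langle u_n,\rho_ng\rangle\to\langle f,g\rangle$ for all $g\in\mathcal C$;
- $u_n\to f$ if, in addition, $\|u_n\|_2\to\|f\|_2$.

Since $\mathcal C$ is countable and dense in $L^2(P)$, the usual Hilbert space facts carry over. Every bounded sequence has a weakly convergent subsequence, and its limit satisfies $\|f\|_2\le\liminf\|u_n\|_2$. Every $f\in L^2(P)$ is the strong limit of some sequence. If $u_n\rightharpoonup f$ and $v_n\to g$, then $\langle u_n,v_n\rangle\to\langle f,g\rangle$. For a fixed $f\in L^2(P)$ we have $\rho_nf\to f$ almost surely, and then $u_n\to f$ is equivalent to $\|u_n-\rho_nf\|_2\to0$.

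We also use Hoeffding's strong law [5]: if $g\in L^1(P\otimes P)$, then $n^{-2}\sum_{i\ne j}g(X_i,X_j)\to\iint g\,dP\,dP$ almost surely.

**5. Convergence of normalized spectral clustering.** We first outline the argument and then carry it out in three steps. The main theorem appears at the end of the section.

5.1. *Overview of the method.*

STEP 1 (*Return probabilities*). We prove $\limsup r_n=\theta$ by Borel–Cantelli and second moment arguments.

STEP 2 (*Small sets*). We show that principal submatrices of $A_n$ of size $o(n)$ have norm at most $\theta+o(1)$. This cannot be read off from $r_n$ for a single $n$, because a large isolated clique has eigenvalue $1$ and small return probabilities. However, such a structure passes through a star-like stage while the sample grows, and exchangeability lets us detect that stage.

STEP 3 (*Weak convergence*). We show that $A_n$ always converges weakly to $T$, and that an eigenvector with eigenvalue away from zero can fail to converge only by losing mass to a small set. Above $\theta$, this is excluded by Step 2.

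5.2. *Step 1: Return probabilities.* Let $A_n^0$ be the matrix obtained with $\kappa=0$.

PROPOSITION 3 (Loops and pairs). *If (1) holds, then $\|A_n-A_n^0\|\to0$ a.s. If (2) holds, then $\max_{i\ne j}(A_n)_{ij}\to0$ a.s.*

PROOF. Let $2^s\le n<2^{s+1}$ with $s\ge2$. If $(A_n)_{ij}\ge\varepsilon$ for some $i\neq j$, then $k_{ij}>0$, and both $D_i$ and $D_j$ are at most $k_{ij}/\varepsilon^2$. Condition on $X_i,X_j$. Apply (3) at the endpoint where $\tau=M$, using the other points among $X_1,\dots,X_{2^s}$. The probability that such a pair exists for some $n$ in this range is then at most

$$4^{s+1}\,\mathbb E\bigl[\mathbf 1\{M>0\}\exp(\varepsilon^{-2}-2^s/(4M))\bigr],\qquad M=M(X_1,X_2).$$

The sum over $s$ is at most a constant times $\mathbb EM^2$, so the second claim follows from the Borel–Cantelli lemma.

The same argument, with $2^{s+1}$ single indices and with $N(X_1,\kappa(X_1))$ in place of $M$, shows that (1) implies $\delta_n:=\max_ik_{ii}/D_i\to0$. Now $A_n=\Delta+\Lambda A_n^0\Lambda$, where $\Delta=\operatorname{diag}(k_{ii}/D_i)$ and $\Lambda=(I-\Delta)^{1/2}$. Hence $\|A_n-A_n^0\|\le3\delta_n$. $\square$

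Under (1), replacing $\kappa$ by $0$ therefore changes neither $\theta$ nor the asymptotic behavior of row norms and of norms of submatrices. In Steps 1 and 2 we assume $\kappa=0$ whenever (1) holds.

PROPOSITION 4 (Upper bound). *Almost surely, $\limsup r_n\le\theta$.*

PROOF. Since $r_n\le1$, we may assume (1) and (2). Let $t\in(0,1]$ satisfy $\int H_t\,dP<\infty$. Then

$$H(x)=1+H_t(x)+\int M(x,y)^2\,dP(y)$$

is integrable. Fix $\varepsilon\in(0,1/2)$ and put $n_s=\lceil(1+\varepsilon)^s\rceil$. For large $s$, write $n=n_s$ and $n'=n_{s+1}\le(1+2\varepsilon)n$. Fix $i\le n'$, condition on $X_i=x$, and put $C=(n/H(x))^{1/4}$. Suppose for the moment that $C\ge4$.

We choose a scale $m$, a weight $w$ and a function $\varphi$ as follows.

- If $P\{k(x,\cdot)>0\}\le C/n$, let $w=0$, $m=n/C$ and $\varphi=\mathbf 1\{k(x,\cdot)>0\}$.
- Otherwise, let $w$ be the smallest element of $2^{\mathbb Z}$ with $N(x,w)\ge n/C$. Put $m=N(x,w)$ and $\varphi=\min\{1,k(x,\cdot)/w\}$.

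In both cases $n/C\le m<2n/C$ and $\int\varphi\,dP\le1/m$. In the second case $m\ge C^3H(x)>H_t(x)$, so $\psi(x,w)\le t^2$. We divide the indices $j\le n'$ with $j\ne i$ and $k_{ij}>0$ into three types.

*Type I: $\tau(X_j,x)<m$.* Let $Z$ be the sum of $\varphi(X_j)$ over those $j$ of this type for which $\sum_{l\le n,\,l\ne i,j}k_{jl}<k_{ij}/\varepsilon$. By (3),

$$\mathbb EZ\le\frac{n'}m\exp\Bigl(\frac1\varepsilon-\frac{n-2}{2m}\Bigr)\le2C\exp\Bigl(\frac1\varepsilon-\frac C8\Bigr).$$

Thus $Z\le\varepsilon$, except with probability at most $\mathbb EZ/\varepsilon$.

*Type II: $\tau(X_j,x)\ge m$ and $k_{ij}\le w$.* This type occurs only if $w>0$. The sum of $k_{ij}/w$ over such $j$ is a sum of independent $[0,1]$-valued variables with mean at most $(t^2+2\varepsilon)n/m$. The sum $\sum_{l\le n,\,l\ne i}\varphi(X_l)$ has mean at least $(n-1)/m$. By Chernoff's bounds, outside an event of probability at most $2e^{-c(\varepsilon)C}$,

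$$\sum_{j\text{ of type II}}k_{ij}\le(t^2+3\varepsilon)\frac{wn}m,\qquad\sum_{l\le n,\,l\ne i}k_{il}\ge(1-\varepsilon)\frac{wn}m\ge w.$$

*Type III: $\tau(X_j,x)\ge m$ and $k_{ij}>w$.* For either choice of $w$ we also have $\tau(x,X_j)\ge m$, and hence $M(x,X_j)\ge m$. For a given $j$ this has probability at most $H(x)/m^2\le1/(nC^2)$. So there are at most two such indices, except with probability at most $8C^{-6}$.

Assume that none of the exceptional events occurs, and consider any sample size $\tilde n\in[n,n']$ with $\tilde n\ge i$. Then $k_{ij}/D_i\le\varphi(X_j)$ for all $j$. The indices counted in $Z$ therefore contribute at most $\varepsilon$ to $\sum_j(k_{ij}/D_i)(k_{ij}/D_j)$. The other indices of type I satisfy $k_{ij}/D_j\le\varepsilon$, so they too contribute at most $\varepsilon$. Altogether,

$$(A_{\tilde n}^2)_{ii}\le2\varepsilon+\frac{t^2+3\varepsilon}{1-\varepsilon}+2\max_{j\ne l}(A_{\tilde n})_{jl}^2.\tag{6}$$

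We have shown that, given $X_i=x$, the probability that (6) fails for some such $\tilde n$ is at most

$$c'(\varepsilon)\min\{1,C^{-6}\}=c'(\varepsilon)\min\{1,(H(x)/n)^{3/2}\}.$$

After enlarging $c'(\varepsilon)$, this also holds when $C<4$. Summing over $i\le n_{s+1}$ and over $s$ gives at most a constant times $\int H\,dP$. Hence (6) eventually holds for all $i$, almost surely. Now apply Proposition 3, and let $\varepsilon$ decrease to $0$ and $t$ to $\theta$. $\square$

PROPOSITION 5 (Lower bound). *Almost surely, $\limsup r_n\ge\theta$.*

PROOF. We use the following principle. Let $c,u>0$. Suppose that for every $a$ there are finitely many events $F_\gamma\subset B_\gamma$ such that

- $\mathbb P(F_\gamma)\ge c\,\mathbb P(B_\gamma)$ and $F_\gamma\subset\{\sup_{n\ge a}r_n\ge u\}$;
- the number $Z$ of events $B_\gamma$ that occur satisfies $0<\mathbb EZ^2\le3(\mathbb EZ)^2$.

By the Cauchy–Schwarz inequality, some $F_\gamma$ occurs with probability at least $c^2/3$. Hence $\limsup r_n\ge u$ with positive probability, and by the Hewitt–Savage law with probability one. If $(B_i)$ is a sequence of independent events with $\sum\mathbb P(B_i)=\infty$, the second requirement holds for suitable finite blocks of arbitrarily large indices. Below, $\varepsilon\in(0,1)$ is small.

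*Case 1: (1) fails.* The events $B_i=\{\varepsilon N(X_i,\kappa(X_i))\ge2i\}$ are independent, and their probabilities have infinite sum. By (4), given $B_i$, we have $\sum_{l<i}k_{il}<\varepsilon k_{ii}$ with probability at least $1/2$. In that case $r_i\ge(A_i)_{ii}\ge1/(1+\varepsilon)$. So $\limsup r_n=1$.

*Case 2: (1) holds and (2) fails.* For $n=2^{s+1}$ and $2^s<i<j\le n$, let $B_{ij}=\{\varepsilon M(X_i,X_j)\ge4n\}$. The probabilities of these events, over all $s,i,j$, have infinite sum. Apply (4) at both endpoints. Given $B_{ij}$, with probability at least $1/2$ both degrees in the sample of size $n$ are at most $(1+\varepsilon)k_{ij}$. In that case $r_n\ge1/(1+\varepsilon)$.

Take a finite range of large $s$ for which $\mathbb EZ\ge1$. Events belonging to disjoint pairs are independent. At most $n$ other pairs meet $\{i,j\}$, and by (5) each of their events has probability at most $1/(4n)$ given $X_i,X_j$. Hence $\mathbb EZ^2\le2\mathbb EZ+(\mathbb EZ)^2\le3(\mathbb EZ)^2$. Again $\limsup r_n=1$.

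*Case 3: (1) and (2) hold.* Let $0<t<\theta$, so that $\int H_t\,dP=\infty$, and let $3\varepsilon<t^2$. Put

$$\delta=\varepsilon^3/8,\qquad\eta=\varepsilon^3\delta/16,\qquad J(x)=1+\int M(x,y)^2\,dP(y).$$

Since $J$ is integrable, $H_t$ has infinite integral over $\mathcal X^*=\{H_t\ge J/(\varepsilon\eta^2)\}$. For $x\in\mathcal X^*$, let $w$ be the largest element of $2^{\mathbb Z}$ with $\psi(x,w)>t^2$, and put $N=N(x,w)=H_t(x)$. Define

$$\Lambda=\{y:\tau(y,x)\ge N,\ k(x,y)\le\eta w\}.$$

If $\tau(y,x)\ge N$ and $y\notin\Lambda$, then $\tau(x,y)\ge N(x,\eta w)\ge\eta N$, so $M(x,y)\ge\eta N$. Such $y$ contribute at most $NJ(x)/(\eta N)^2\le\varepsilon$ to $\psi(x,w)$. Therefore

$$t^2-\varepsilon\le N\int_\Lambda\frac{k(x,y)}w\,dP(y)\le1.$$

Consider a sample consisting of $x$ and $m=\lfloor\delta N\rfloor$ independent points $Y_1,\dots,Y_m$. Put $\beta=m/N\in[\delta/2,\delta]$ and $\xi_j=k(x,Y_j)/w$. We make three estimates.

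(a) The sum $\sum_j\min\{1,\xi_j\}$ has mean $\beta$. By Markov's inequality it is at most $(1+\varepsilon)\beta$ with probability at least $\varepsilon/2$. Since $(1+\varepsilon)\beta<1$, we then have $\sum_j\xi_j\le(1+\varepsilon)\beta$.

(b) The sum $\sum_{Y_j\in\Lambda}\xi_j$ has mean at least $(t^2-\varepsilon)\beta$ and variance at most $\eta\beta$. So it is at least $(t^2-2\varepsilon)\beta$, except with probability at most $\eta/(\varepsilon^2\beta)\le\varepsilon/8$.

(c) Call $j$ bad if $Y_j\in\Lambda$ and $\sum_{l\ne j}k(Y_j,Y_l)\ge\varepsilon k(x,Y_j)$. By (4), given $Y_j\in\Lambda$, this has probability at most $\delta/\varepsilon$. So $\sum_{j\text{ bad}}\xi_j\le\varepsilon\beta$, except with probability at most $\delta/\varepsilon^2=\varepsilon/8$.

All three bounds hold together with probability at least $\varepsilon/4$. In that case the two-step return probability at $x$ is at least $(t^2-3\varepsilon)/(1+\varepsilon)^2$.

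Now apply the principle to the independent events $B_i=\{X_i\in\mathcal X^*,\ \delta H_t(X_i)\ge i\}$, whose probabilities have infinite sum. On $B_i$ the sample size $m+1$ associated with $X_i$ exceeds $i$, so this sample does contain $X_i$. Letting $\varepsilon\to0$ gives $\limsup r_n\ge t$. $\square$

5.3. *Step 2: Small sets.* The next proposition concerns a fixed weighted graph without loops on a set $V$ of $n$ vertices, with normalized similarity matrix $A$. For $U\subset V$, let $r(U)$ be the largest row norm of the normalized similarity matrix of the subgraph induced on $U$, with degrees computed inside $U$. Let $V_m$ be the set of the first $m$ vertices in a uniformly random ordering of $V$.

PROPOSITION 6 (Subsampling inequality). *For every $\varepsilon\in(0,1)$ there is a constant $c>0$, depending only on $\varepsilon$, such that every nonempty $S\subset V$ with $|S|\le cn$ satisfies*

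$$\mathbb P\Bigl(r(V_m)\ge\|A[S]\|-\varepsilon\ \text{ for some }m\ge c\sqrt{n/|S|}\Bigr)\ge c.$$

PROOF. Put $\eta=\varepsilon/20$. Choose $C>1$ so large that $2\sqrt{3C/\eta}+1\le\varepsilon\eta C/2$, and let $c=\eta/(4C)$. Note that $n\ge1/c\ge4$.

We may assume that $\lambda:=\|A[S]\|>\varepsilon$. By the Perron–Frobenius theorem there is $f\ge0$, supported on $S$, with $\sum_iD_if_i^2=1$ and $\sum_{i,j}k_{ij}f_if_j=\lambda$. For an unordered pair $e=\{i,j\}$, put

$$p_e=k_{ij}(f_i^2+f_j^2),\qquad q_e=2k_{ij}f_if_j.$$

Then $0\le q_e\le p_e$, $\sum_e p_e=1$ and $\sum_e q_e=\lambda$. At most $n|S|$ pairs have $p_e>0$. The numbers $\pi_i=\sum_{e\ni i}p_e$ sum to $2$.

Write $p(U)$ and $q(U)$ for the sums over $e\subset U$. For $2\le m\le n$, let

$$\beta_m=\frac{n(n-1)}{m(m-1)},\qquad W_m=\beta_m\,p(V_m).$$

We have $(n/m)^2\le\beta_m\le2(n/m)^2$. Let $m^*$ be the largest $m$ with $W_m\ge C$, or $m^*=2$ if there is none, and put $V^*=V_{m^*}$. Since $W_n=1$ and $W_m\le3W_{m+1}$, we always have $W_{m^*}\le3C$.

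*Change of measure.* Define a second law $\tilde{\mathbb P}$ as follows. Choose a pair $E$, with probability $p_e$ for $E=e$, and then a uniformly random ordering subject to $V_2=E$. If $\omega$ is the event that $V_n,V_{n-1},\dots,V_m$ equal given sets $U_n,U_{n-1},\dots,U_m$, then

$$\tilde{\mathbb P}(\omega,\ E=e)=p_e\,\mathbf 1\{e\subset U_m\}\,\beta_m\,\mathbb P(\omega).$$

The index $m^*$ is a stopping time for the decreasing chain $V_n,V_{n-1},\dots$, so this identity has two consequences. First, every event $F$ determined by the chain stopped at $m^*$ satisfies

$$\tilde{\mathbb P}(F)=\mathbb E[W_{m^*}\mathbf 1_F]\le3C\,\mathbb P(F).\tag{7}$$

Second, given the stopped chain, $E$ equals $e\subset V^*$ with probability $p_e/p(V^*)$. Hence $\tilde{\mathbb E}[q(V^*)/p(V^*)]=\tilde{\mathbb E}[q_E/p_E]=\lambda$. As this ratio is at most $1$, the inequality

$$q(V^*)\ge(\lambda-\varepsilon/2)\,p(V^*)\tag{8}$$

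holds with $\tilde{\mathbb P}$-probability at least $\varepsilon/2$.

*Typical behavior under $\tilde{\mathbb P}$.* Write $E=\{y,z\}$ with $\pi_y\le\pi_z$, breaking ties by a fixed rule. Summing $p_e$ over the pairs that violate the two inequalities

$$p_E>\eta\,\pi_y\pi_z,\qquad p_E>\frac\eta{n|S|},\tag{9}$$

we see that both hold except with probability at most $2\eta+\eta$.

Put $a_m=\sum_{l\in V_m\setminus E}p_{\{y,l\}}$ and $b_m=p(V_m\setminus E)$. Given $E$, the sets $V_m\setminus E$ arise by deleting uniformly chosen vertices one at a time. So, as $m$ decreases, $a_m/(m-2)$ for $m\ge3$ and $b_m/((m-2)(m-3))$ for $m\ge4$ are nonnegative martingales. Moreover $a_n\le\pi_y$, $b_n\le1$ and $a_2=b_2=b_3=0$. By Doob's maximal inequality, except with probability at most $2\eta$,

$$a_m\le\frac{\pi_y}\eta\,\frac mn\quad\text{and}\quad\beta_mb_m\le\frac1\eta\qquad\text{for all }m.\tag{10}$$

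Thus (8), (9) and (10) hold together with $\tilde{\mathbb P}$-probability at least $\varepsilon/2-5\eta=\varepsilon/4$. Assume from now on that they do.

*The stopped graph is essentially a star.* By (9), $W_m\ge\beta_mp_E\ge\eta n/(|S|m^2)$ for all $m$. So $W_m\ge C$ for $m=\lfloor\sqrt{\eta n/(C|S|)}\rfloor\ge2$. It follows that

$$W_{m^*}\ge C,\qquad m^*\ge c\sqrt{n/|S|}.$$

Put $u=\pi_yn/m^*$. The first inequality in (9) gives $3C\ge W_{m^*}\ge\beta_{m^*}p_E\ge\eta u^2$. By (10) and the choice of $C$,

$$\beta_{m^*}(a_{m^*}+b_{m^*})\le\frac{2u+1}\eta\le\frac{\varepsilon C}2\le\frac\varepsilon2W_{m^*}.$$

In other words, the pairs in $V^*$ that do not contain $z$ carry at most a fraction $\varepsilon/2$ of $p(V^*)$.

Let $D_i^*$ be the degrees inside $V^*$, so that $p(V^*)=\sum_{i\in V^*}D_i^*f_i^2$. Using (8), $q_e\le p_e$ and the Cauchy–Schwarz inequality, we obtain

$$(\lambda-\varepsilon)\,p(V^*)\le2\sum_{j\in V^*}k_{zj}f_zf_j\le2\,r(V^*)\,(D_z^*f_z^2)^{1/2}\Bigl(\sum_{j\in V^*\setminus\{z\}}D_j^*f_j^2\Bigr)^{1/2}\le r(V^*)\,p(V^*).$$

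Hence the event $F=\{r(V^*)\ge\lambda-\varepsilon,\ m^*\ge c\sqrt{n/|S|}\}$ has $\tilde{\mathbb P}(F)\ge\varepsilon/4$. By (7), $\mathbb P(F)\ge\varepsilon/(12C)\ge c$. $\square$

PROPOSITION 7 (Small sets). *Almost surely, every sequence of sets $S_n\subset\{1,\dots,n\}$ with $|S_n|/n\to0$ satisfies $\limsup\|A_n[S_n]\|\le\theta$.*

PROOF. We may assume $\theta<1$. Then (1) holds, and we take $\kappa=0$. Fix $\varepsilon\in(0,1)$, let $c$ be as in Proposition 6, and let $0<\alpha\le c$. Let $B_n$ be the event that $\|A_n[S]\|>\theta+2\varepsilon$ for some $S$ with $|S|\le\alpha n$. Put

$$G=\Bigl\{\sup_{m\ge c/\sqrt\alpha}r_m\ge\theta+\varepsilon\Bigr\}.$$

For fixed $n_1$, the events $B_n'=B_n\setminus\bigcup_{n<l\le n_1}B_l$ with $n\le n_1$ are disjoint, and $B_n'$ is invariant under permutations of $X_1,\dots,X_n$. Permuting these points at random does not change the law of the sequence. Proposition 6 therefore gives $\mathbb P(B_n'\cap G)\ge c\,\mathbb P(B_n')$. Summing over $n$ and letting $n_1\to\infty$, we get

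$$\mathbb P\Bigl(\bigcup_nB_n\Bigr)\le\mathbb P(G)/c.$$

By Proposition 4, the right-hand side tends to $0$ as $\alpha\to0$. So almost surely there is an $\alpha>0$ for which no $B_n$ occurs. Now let $\varepsilon\to0$ along a sequence. $\square$

5.4. *Step 3: Weak convergence.* This step does not involve $\theta$.

PROPOSITION 8 (Weak convergence of $A_n$). *Almost surely, the following holds for all sequences $u_n\rightharpoonup f$.*

1. *$A_nu_n\rightharpoonup Tf$.*
2. *If $f=0$, then $\|A_nu_n\|_1\to0$.*
3. *If $u_n\to f$, then $A_nu_n\to Tf$.*

PROOF. We begin with the degrees. Put $Y_{n,i}=\min\{1,|D_i/n-d(X_i)|\}$. The strong law, applied conditionally on $X_1$, gives $Y_{n,1}\to0$ a.s. Let $\mathcal E_n$ be the $\sigma$-algebra of events invariant under permutations of $X_1,\dots,X_n$. For $n\ge m$,

$$\delta_n:=\frac1n\sum_iY_{n,i}=\mathbb E[Y_{n,1}\mid\mathcal E_n]\le\mathbb E\Bigl[\sup_{l\ge m}Y_{l,1}\Bigm|\mathcal E_n\Bigr].$$

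By reverse martingale convergence and the Hewitt–Savage law, the right-hand side tends to $\mathbb E\sup_{l\ge m}Y_{l,1}$. This is small for large $m$, so

$$\delta_n\to0\quad\text{a.s.}\tag{11}$$

The set $S_n=\{i:Y_{n,i}>\sqrt{\delta_n}\}$ thus has $o(n)$ elements, and outside it $D_i/n-d(X_i)\to0$ uniformly.

Next we truncate. For integers $a\le L$, let

$$\mathcal X_a=\{1/a\le d\le a,\ \kappa\le a\},\qquad\Gamma_L=\{(x,y)\in\mathcal X_L\times\mathcal X_L:k(x,y)\le L\}.$$

The kernel $h_L=h\mathbf 1_{\Gamma_L}$ is bounded. Let $T_L$ be its integral operator. Let $\hat A_n$ be obtained from $A_n$ by keeping only the entries with $i\ne j$, $i,j\notin S_n$ and $(X_i,X_j)\in\Gamma_L$. The entries of $A_n-\hat A_n$ lie between $0$ and those of $A_n$, so $\|A_n-\hat A_n\|\le1$.

Put $R=\{i\notin S_n:X_i\in\mathcal X_a\}$. For large $n$, we have $D_i\ge n/(2a)$ on $R$. Let $\sum^*$ denote summation over the deleted entries $(i,j)$ with $i\in R$. For $\|u\|_2\le1$, we apply the Cauchy–Schwarz inequality separately to the rows outside $R$ and to those in $R$. Using $\sum_{i,j}k_{ij}u_j^2/D_j\le n$, we find

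$$\|(A_n-\hat A_n)u\|_1\le\Bigl(1-\frac{|R|}n\Bigr)^{1/2}+\Bigl(\frac{2a}{n^2}\sum\nolimits^*k_{ij}\Bigr)^{1/2}.$$

The diagonal contributes at most $an$ to $\sum^*k_{ij}$. The pairs in $\Gamma_L$ with $j\in S_n$ contribute at most $Ln|S_n|$. By Hoeffding's strong law, the limit superior of the right-hand side is therefore at most

$$\varepsilon(a,L)=P(\mathcal X\setminus\mathcal X_a)^{1/2}+\Bigl(2a\iint_{(\mathcal X_a\times\mathcal X)\setminus\Gamma_L}k\,dP\,dP\Bigr)^{1/2}.$$

The same computation with integrals gives $\|(T-T_L)g\|_1\le\varepsilon(a,L)$ for $\|g\|_2\le1$. Since $k$ is integrable on $\mathcal X_a\times\mathcal X$, we can make $\varepsilon(a,L)$ arbitrarily small by choosing first $a$ and then $L$.

The entries of $\hat A_n$ differ from $h_L(X_i,X_j)/n$ by $o(1/n)$ uniformly, apart from $o(n^2)$ entries where the difference is $O(1/n)$. So the difference tends to $0$ in the Frobenius norm.

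Finally, approximate $h_L$ in $L^2(P\otimes P)$ by a finite sum $b(x,y)=\sum_lf_l(x)g_l(y)$ with $f_l,g_l\in\mathcal C$. Let $B$ be the integral operator with kernel $b$, and let $B_n=(b(X_i,X_j)/n)_{i,j}$. The Frobenius norm of $((h_L-b)(X_i,X_j)/n)_{i,j}$ tends to $\|h_L-b\|_{L^2(P\otimes P)}$. Only countably many triples $(a,L,b)$ are involved. Hence, almost surely, for every $\varepsilon>0$ there is a $b$ such that

$$\limsup_n\sup_{\|u\|_2\le1}\|(A_n-B_n)u\|_1\le\varepsilon,\qquad\sup_{\|g\|_2\le1}\|(T-B)g\|_1\le\varepsilon.$$

Now let $u_n\rightharpoonup f$ with $\|u_n\|_2\le1$. Then $B_nu_n=\sum_l\langle u_n,\rho_ng_l\rangle\rho_nf_l\to Bf$. For $g\in\mathcal C$ this gives

$$\limsup|\langle A_nu_n,\rho_ng\rangle-\langle Tf,g\rangle|\le2\varepsilon\|g\|_\infty,$$

which proves part 1. If $f=0$, then $\|B_nu_n\|_2\to0$, which proves part 2. If $u_n\to f$, two applications of part 1 give $\|A_nu_n\|_2^2=\langle A_n^2u_n,u_n\rangle\to\langle T^2f,f\rangle=\|Tf\|_2^2$. This proves part 3. $\square$

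5.5. *Combining the three steps.* Steps 2 and 3 together yield a compactness property.

PROPOSITION 9 (Compactness above the threshold). *Almost surely the following holds. If $|\nu|>\theta$, $u_n\rightharpoonup f$ and $\|(A_n-\nu)u_n\|_2\to0$, then $Tf=\nu f$ and $u_n\to f$.*

PROOF. Proposition 8 gives $Tf=\nu f$. Choose $u_n'\to f$ and put $w_n=u_n-u_n'$. Then $w_n\rightharpoonup0$, and $\|(A_n-\nu)w_n\|_2\to0$ by part 3 of that proposition. By part 2, $\|w_n\|_1\to0$.

Let $S_n=\{i:|w_{n,i}|>1\}$. Both $|S_n|/n$ and $\|w_n\mathbf 1_{S_n^c}\|_2^2$ are at most $\|w_n\|_1$. By Proposition 7,

$$|\nu|\,\|w_n\|_2^2=|\langle A_nw_n,w_n\rangle|+o(1)\le\theta\|w_n\|_2^2+o(1).$$

Thus $\|w_n\|_2\to0$. $\square$

We can now state Results 1 and 2 precisely. Let $v_{n,1},v_{n,2},\dots$ be any orthonormal eigenvectors of $A_n$, ordered by decreasing eigenvalue.

THEOREM 10 (Exact range of consistency). *Under the general assumptions, the essential spectrum of $T$ is contained in $[-\theta,\theta]$. Almost surely, $\limsup r_n=\theta$ and the following statements hold.*

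1. Convergence of eigenvalues: *For every $j$,*
$$\mu_j(T)\le\liminf_n\mu_j(A_n)\le\limsup_n\mu_j(A_n)\le\max\{\mu_j(T),\theta\}.$$

2. Convergence of eigenvectors: *Let $\nu>\theta$ be an eigenvalue of $T$ with orthonormal eigenbasis $f_1,\dots,f_m$, so that $\nu=\mu_{j+1}(T)=\dots=\mu_{j+m}(T)$ for some $j$. There are orthogonal $m\times m$ matrices $O_n$ with*
$$\Bigl\|\sum_b(O_n)_{ab}\,v_{n,j+b}-\rho_nf_a\Bigr\|_2\to0,\qquad a=1,\dots,m.$$
*If $m=1$, then $O_n$ is a sign. For every level $s$ with $P\{f_1=s\}=0$, the partitions obtained by thresholding $O_nv_{n,j+1}$ and $\rho_nf_1$ at $s$ then differ in $o(n)$ points.*

3. Failure below the threshold: *If $j$ is the smallest index with $\mu_j(T)<\theta$, then $\limsup_n\mu_j(A_n)=\theta$. Along a subsequence, the span of $v_{n,1},\dots,v_{n,j}$ contains localized unit vectors.*

*Parts 1 and 2 also hold for $-A_n$ and $-T$. In particular,*

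$$\mu_l(A_n)\to\mu_l(T)\ \text{ a.s. for all }l\le j\qquad\Longleftrightarrow\qquad\mu_j(T)\ge\theta.$$

PROOF. Propositions 4 and 5 give $\limsup r_n=\theta$. Fix a realization for which this identity and Propositions 8 and 9 hold.

Suppose that the essential spectrum contains a point $\nu$ with $|\nu|>\theta$. Then there are orthonormal functions $g_l$ with $\|(T-\nu)g_l\|_2\to0$. Approximate each $g_l$ strongly and pass to a diagonal sequence. By Proposition 8, this yields vectors $u_n\rightharpoonup0$ with $\|u_n\|_2\to1$ and $\|(A_n-\nu)u_n\|_2\to0$. This contradicts Proposition 9.

*Part 1.* Let $g_1,\dots,g_j$ be orthonormal, and choose $u_n^l\to g_l$. Then $\langle u_n^a,u_n^b\rangle\to\langle g_a,g_b\rangle$ and $\langle A_nu_n^a,u_n^b\rangle\to\langle Tg_a,g_b\rangle$. The lower bound follows from the definition of $\mu_j$.

For the upper bound, suppose that $\mu_j(A_n)\to\nu>\theta$ along a subsequence. Along a further subsequence, the first $j$ eigenvalues converge and the first $j$ eigenvectors converge weakly. By Proposition 9 they converge strongly. The limits are therefore orthonormal eigenfunctions of $T$ with eigenvalues at least $\nu$, and so $\mu_j(T)\ge\nu$.

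*Part 2.* There are only countably many eigenvalues above $\theta$, each of finite multiplicity. So we may assume $\rho_nf_a\to f_a$ for all the chosen eigenfunctions. By part 1 and Proposition 9, every subsequence has a further subsequence along which $v_{n,j+1},\dots,v_{n,j+m}$ converge strongly to an orthonormal basis of the eigenspace. That basis differs from $f_1,\dots,f_m$ by an orthogonal matrix. Hence the error, minimized over $O_n$, tends to $0$.

A point on which the two partitions differ satisfies $|f_1(X_i)-s|\le\varepsilon$, or else the two vectors differ there by more than $\varepsilon$. The Glivenko–Cantelli theorem and Markov's inequality now give the last claim. The arguments for parts 1 and 2 apply equally to $-A_n$ and $-T$.

*Part 3.* Here $\theta>0$. The spectral subspace of $T$ for $[\theta,1]$ is spanned by $j-1$ orthonormal eigenfunctions $g_1,\dots,g_{j-1}$. Choose $u_n^l\to g_l$.

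Pass to a subsequence with $r_n\to\theta$. Let $i$ be a row attaining $r_n$, and let $e_n$ be the unit vector with entry $\sqrt n$ at position $i$ and zeros elsewhere. The functions in $\mathcal C$ are bounded, so $e_n\rightharpoonup0$. By Proposition 8,

$$w_n:=e_n+A_ne_n/r_n\rightharpoonup0.$$

Put $a=(A_n)_{ii}\ge0$. Then $\|w_n\|_2^2=2+2a/r_n\in[2,4]$. Since $A_n$ has nonnegative entries, $(A_n^3)_{ii}\ge ar_n^2$, and therefore

$$\langle A_nw_n,w_n\rangle=a+2r_n+(A_n^3)_{ii}/r_n^2\ge r_n\|w_n\|_2^2.$$

The inner products of $w_n$ with $u_n^l$ and with $A_nu_n^l$ tend to $0$. Testing $A_n$ on the span of $u_n^1,\dots,u_n^{j-1},w_n$ gives $\liminf\mu_j(A_n)\ge\theta$ along the subsequence. With part 1, this proves the first claim.

Along the same subsequence, choose a unit vector $z_n$ in the span of $v_{n,1},\dots,v_{n,j}$ that is orthogonal to $u_n^1,\dots,u_n^{j-1}$. Write $z_n=A_ny_n$ with $y_n$ in the same span. The sequence $y_n$ is bounded.

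By Proposition 8, every weak limit of $v_{n,l}$ with $l\le j$ is either zero or an eigenfunction with eigenvalue at least $\theta$. So every weak limit $y$ of $y_n$ lies in the span of $g_1,\dots,g_{j-1}$. On the other hand, $Ty$ is a weak limit of $z_n$ and hence orthogonal to that span. Thus $\theta\|y\|_2^2\le\langle Ty,y\rangle=0$. It follows that $y_n\rightharpoonup0$, and Proposition 8 gives $\|z_n\|_1\to0$.

The final equivalence follows from parts 1 and 3. $\square$

**6. The threshold for common similarity functions.** Gaussian, Laplace and Cauchy kernels and neighborhood graphs all take values in $[0,1]$ and equal $1$ on the diagonal. For such functions, Definition 1 reduces to a single integral.

THEOREM 11 (Integral test). *In addition to the general assumptions, let $k\le1$ and $\kappa\le1$.*

1. *If $\int dP/d<\infty$, then $\theta=0$. Consequently $T$ is compact, and all its nonzero eigenvalues and their eigenspaces are estimated consistently in the sense of Theorem 10.*

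2. *If $\int dP/d=\infty$ and $\kappa=1$, then $\theta=1$ and $\limsup\mu_2(A_n)=1$ a.s. Suppose also that $1$ is a simple eigenvalue of $T$, as is the case when $k>0$, and take $v_{n,1}$ proportional to $(\sqrt{D_i})_i$. Then almost surely $v_{n,2}$ is localized along a subsequence.*

PROOF. Put $g=1/d$. For $w\le1$ we have $N(x,w)\le N(x,1)=g(x)$.

If $g$ is integrable, then (1) holds, and (2) follows from $M(x,y)^2\le g(x)g(y)$. Since $\tau(y,x)\le g(y)$, we also have $\psi(x,w)\le N\,P\{g\ge N\}$ with $N=N(x,w)$. This bound tends to $0$ as $N\to\infty$. Hence every $H_t$ is bounded, and $\theta=0$.

If $g$ is not integrable and $\kappa=1$, then (1) fails and $\theta=1$. We have $T\sqrt d=\sqrt d$, so $\mu_1(T)=1$. Theorem 10 now gives $\mu_2(A_n)\to1$ along a subsequence: use part 1 if $\mu_2(T)=1$, and part 3 otherwise.

By (11), $(\sqrt{D_i/n})_i\to\sqrt d$. Along the subsequence, every weak limit of $v_{n,2}$ is therefore fixed by $T$ and orthogonal to $\sqrt d$. If $1$ is simple, this limit is zero, and Proposition 8 yields $\|v_{n,2}\|_1\to0$. Simplicity for $k>0$ follows from the identity

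$$\langle(I-T)f,f\rangle=\frac12\iint k(x,y)\Bigl(\frac{f(x)}{\sqrt{d(x)}}-\frac{f(y)}{\sqrt{d(y)}}\Bigr)^2dP(x)\,dP(y).\qquad\square$$

The eigenvectors in [16] converge uniformly over the sample. This conclusion also persists without compactness, continuity or positivity of $k$.

COROLLARY 12 (Uniform convergence). *Let $k$ and $\kappa$ be bounded and $\inf d>0$. Let $\nu\ne0$ be a simple eigenvalue of $T$ with unit eigenfunction $f$, and let $v_n$ be the corresponding unit eigenvectors of $A_n$. Then there are signs $a_n$ with $\max_i|a_nv_{n,i}-f(X_i)|\to0$ a.s.*

PROOF. After rescaling $k$ and $\kappa$, Theorem 11 gives $\theta=0$. So the eigenvalues $\nu_n$ of $v_n$ tend to $\nu$, and $\|a_nv_n-\rho_nf\|_2\to0$ for suitable signs. Both $h$ and $f=Tf/\nu$ are bounded. Hoeffding's inequality given $X_i$, a union bound and the Borel–Cantelli lemma show that

$$\max_i|D_i/n-d(X_i)|\to0,\qquad\max_i\Bigl|\frac1n\sum_{j\ne i}h(X_i,X_j)f(X_j)-\nu f(X_i)\Bigr|\to0.$$

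Hence the entries of $nA_n$ are uniformly bounded for large $n$, and $A_n\rho_nf-\nu\rho_nf\to0$ in the maximum norm. The maximum norm of $A_n(a_nv_n-\rho_nf)$ is at most a constant times $\|a_nv_n-\rho_nf\|_1$, which tends to $0$. As $A_nv_n=\nu_nv_n$, the claim follows. $\square$

EXAMPLE 1 (*Gaussian kernel on unbounded data*). Let $P$ have a positive density $p$ on $\mathbb R^q$, and let $k(x,y)=\exp(-|x-y|^2/\sigma^2)$ and $\kappa=1$. The integral in Theorem 11 is $\int p(x)/d(x)\,dx$, and

$$\frac{d(x)}{p(x)}=\int e^{-|z|^2/\sigma^2}\,\frac{p(x+z)}{p(x)}\,dz.$$

If $\log p(x+z)-\log p(x)\le C(1+|z|)$ for all $x,z$, this ratio is bounded, so $\theta=1$ for every $\sigma$. This covers the Laplace, logistic and Student distributions, and $p\propto\exp(-|x|^\alpha)$ with $0<\alpha\le1$.

For $\alpha>1$ and $|x|\ge1$, restrict $z$ to the ball of radius $1/2$ around $-x/|x|$. This gives $d(x)/p(x)\ge c\exp(c|x|^{\alpha-1})$, so $\theta=0$ for every $\sigma$. The ratio $p/d$ of a finite mixture is at most the sum of the ratios of its components. Thus $\theta=0$ also for the mixture of four Gaussians used in the experiments of [16], which lies outside the assumptions of that paper.

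EXAMPLE 2 (*The Hilbert–Schmidt property is not enough*). Let $\mathcal X=\{0,1,2,\dots\}$, $P\{l\}=2^{-l-1}$ and $\kappa=1$. Put $k(l,l)=1$ for all $l$, $k(0,l)=k(l,0)=l2^{-l}$ for $l\ge1$, and $k=0$ otherwise. Then $P\{l\}/d(l)=1/(l+1)$ for $l\ge1$, so $\theta=1$. Nevertheless,

$$\iint h^2\,dP\,dP\le1+\sum_{l\ge1}\bigl((l+1)^{-2}+2l^24^{-l}\bigr)<\infty.$$

As $T$ is compact and the similarity graph is connected, $\mu_2(T)<1=\limsup\mu_2(A_n)$.

EXAMPLE 3 (*Every threshold occurs*). Fix $t\in(0,1)$ and let $\kappa=0$. Let $\mathcal X$ consist of points $a_l$ and $b_l$ with masses $\alpha_l=4^{-l-1}$ and $\beta_l=2^{-l-2}$ for $l\ge1$, and a point $o$ with mass $2/3$. Up to symmetry, the nonzero similarities are

$$k(o,o)=k(a_l,b_l)=1,\qquad k(a_l,o)=\frac{3(1-t^2)}{2t^2}\,\beta_l.$$

Then $\theta=t$.

PROOF. The function $\tau(o,\cdot)$ is bounded by a constant $c_0$. For large $l$ we have $\tau(a_l,b_l)=t^2/\beta_l$ and $\tau(b_l,a_l)=1/\alpha_l$. So (2) follows from $\sum\alpha_l/\beta_l<\infty$. Since $N(b_l,w)\ge1/\alpha_l>\tau(a_l,b_l)$, we have $H_s(b_l)=0$ for all $s$ and large $l$.

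Now let $l$ be large and $N(a_l,w)>c_0$. Then only $b_l$ can contribute to $\psi(a_l,w)$. We get $\psi(a_l,w)\le t^2$, with equality if $w\ge1$ and $N(a_l,w)=t^2w/\beta_l\le1/\alpha_l$. Hence $H_t(a_l)\le c_0$, whereas $H_s(a_l)\ge1/(2\alpha_l)$ for $s<t$ and large $l$. Thus $H_t$ is integrable, and $H_s$ is not for any $s<t$. $\square$

**7. Conclusion.** For a fixed similarity function, the almost sure consistency of normalized spectral clustering is decided by one number. This number is given by explicit integral tests, and it equals the limit superior of the largest row norm of the normalized similarity matrix. Above it the eigenvalues and eigenvectors converge, and the first eigenvalue below it does not. For the usual kernels the criterion is the integrability of $1/d$. With a Gaussian kernel, it holds for Gaussian data and fails for data with exponential or polynomial tails.

The theorem does not decide whether eigenvectors converge when the limit eigenvalue equals $\theta$ exactly. It also gives no rates, and it does not characterize the weaker property of convergence in probability. In applications, it suggests monitoring $r_n$ as the sample grows and distrusting eigenvalues that do not lie clearly above its recurring values.
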